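\documentclass[superscriptaddress,amsmath,nofootinbib]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Dynamics of a relativistic discrete body: covariant action, ten integrals of motion, and an obstruction to the use of free-particle momentum.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Poincar\'e-invariant action is constructed for an arbitrary non-coplanar system of particles that moves rigidly in the rest frame of its total momentum. The free theory has six degrees of freedom and ten Noether integrals, keeps every particle slower than light, and is integrable by quadratures. It admits minimal coupling to an electromagnetic field. The covariant equations recently postulated by Deriglazov are also reduced to closed form and integrated. For centrally symmetric bodies the two theories coincide. For a generic body, the postulated equations allow a free body of zero momentum to drift along its spin, and their space of motions is proved to carry no Poincar\'e-invariant symplectic form.
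\end{abstract}

\maketitle

\section{Introduction.}

The Newtonian theory of a free rigid body rests on a single variational problem, in which the kinetic energy of the particles is restricted to configurations with fixed mutual distances \cite{Arn,AAD_23}. The Euler-Poisson equations, the Hamiltonian structure and the coupling to external fields all follow from it. So do the ten Galilean integrals of motion. Three of them express the center-of-mass theorem: a free body with zero momentum stays where it is.

One would like to have the same in special relativity. Born's definition of rigidity \cite{Born} leaves too few motions for this, as was shown by Herglotz and Noether \cite{Her,Noe}. Recently, Deriglazov \cite{Der} considered a finite system of particles that is required to be rigid only in the rest frame of a conserved four-vector ${\mathbb P}^\mu$. He took ${\mathbb P}^\mu$ to be the sum of the free-particle momenta, and postulated covariant equations with six degrees of freedom. He also showed that the most direct covariant action fails, since it freezes the speed of each particle. Thus \cite{Der} contains no covariant variational principle and no integrals associated with boosts. External forces are excluded there, and the derivation of closed equations for the six degrees of freedom is left as an open problem.

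Several older lines of work are closely related. Hyperplanes orthogonal to the total momentum are basic to Dixon's theory of extended bodies \cite{Dix}, within which Ehlers and Rudolph defined quasirigid bodies in terms of multipole moments \cite{ER}. Lagrangians for a worldline carrying a Lorentz frame, with a spin-dependent mass, go back to Hanson and Regge \cite{HR}; see \cite{Ste,SL} for later developments. We borrow the moving frame, and the form of the phase-space action, from this literature. There the mass function and the multipole moments are inputs, whereas here everything must be computed from the masses and positions of particles, each of which needs a timelike worldline. Finally, constrained relativistic Lagrangians were used to study the ``swimming'' of bodies with prescribed cyclic changes of shape \cite{Wis,SMV}. Mendes and Poisson \cite{MP} noted that such a driven body can drift even in flat spacetime. The drift found below is akin to theirs, but occurs for an undriven body of fixed shape.

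The purpose of this work is to give the discrete body a complete variational theory. In Sect.~III we solve the reduction problem posed in \cite{Der}, and use the solution to prove that, for a generic body, the equations of \cite{Der} have no Poincar\'e-invariant Hamiltonian formulation (Theorem 1). So they have to be changed. In Sects.~IV and V we construct an invariant action that works for every body and meets all the requirements of \cite{Der} (Theorem 2), and extend it to charged particles in an external field (Theorem 3). No expansion in $1/c$ or in the size of the body is made in the action or in its equations.

{\bf Notation.} The labels $N,K=1,\ldots,n$ enumerate the particles, and $\sum_N$ runs over all of them. The Minkowski product has signature $(-,+,+,+)$ and is written $(y,w)$, with $y^2=(y,y)$. Bold letters are three-vectors, with products ${\bf x}\cdot{\bf y}$ and ${\bf x}\times{\bf y}$. Repeated indices $\mu,\nu=0,\ldots,3$ and $i,j,k=1,2,3$ are summed. An overdot is the derivative with respect to the evolution parameter. The Poincar\'e group always means its connected component.

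\section{Rigidity conditions and irreducible variables of a discrete body.}

A body is specified by masses $m_N>0$ and by $n\ge4$ constant vectors ${\bf x}_N$ whose endpoints do not lie in one plane. We put $m=\sum_N m_N$, and choose the origin and the axes so that
\begin{equation}\label{axes}
\sum_N m_N{\bf x}_N=0,\qquad \sum_N m_N x_N^ix_N^j=\mbox{diag}(g_1,g_2,g_3)^{ij},\qquad g_i>0 .
\end{equation}
The inertia tensor is $I=\mbox{diag}(I_1,I_2,I_3)$, with $I_1=g_2+g_3$ and so on. The requirements imposed in \cite{Der} on the worldlines $y_N^\mu(\tau)$ of a free body are as follows.

\noindent{\bf I.} The equations of motion are Poincar\'e-covariant and reparametrization-invariant, forbid superluminal particles, and give the Newtonian rigid body as $c\to\infty$.

\noindent{\bf II.} There is a conserved timelike vector ${\mathbb P}^\mu(y,\dot y)$ with $({\mathbb P},y_N-y_K)=0$ for all $N,K,\tau$.

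\noindent{\bf III.} The intervals are constant: $(y_N-y_K)^2=({\bf x}_N-{\bf x}_K)^2$.

\noindent We add one more.

\noindent{\bf IV.} The equations follow from a Poincar\'e-invariant action, which endows the space of motions with an invariant symplectic form, and ${\mathbb P}^\mu$ is the Noether charge of translations.

{\bf Configuration space.} By II and III, at each $\tau$ the events $y_N$ form an isometric copy of the body in a spacelike hyperplane. Hence
\begin{equation}\label{conf}
y_N^\mu=z^\mu+e^\mu({\bf x}_N),\qquad e^\mu({\bf x})\equiv e^\mu_ix^i ,
\end{equation}
where the $e_i$ are orthonormal. Let $u$ be the future-directed unit normal to the hyperplane. We take $\Lambda=(u,e_1,e_2,e_3)$ to be a proper Lorentz matrix, the other orientation being regarded as the mirror body. Due to (\ref{axes}),
\begin{equation}\label{inv}
z=\frac1m\sum_N m_Ny_N,\qquad e_i=\frac1{g_i}\sum_N m_Nx_N^i\,y_N\quad(\mbox{no sum over } i).
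\end{equation}
So $z$, $e_i$ and $u$ are functions of the positions alone. The configurations (\ref{conf}) form a ten-dimensional manifold ${\cal C}$, on which the Poincar\'e group acts simply transitively. A velocity on ${\cal C}$ is described by ten quantities $\kappa,{\bf V},{\bf a},{\boldsymbol\Omega}$, defined by
\begin{equation}\label{vel}
\dot z=c\kappa\,u+e({\bf V}),\qquad \dot u=e({\bf a}),\qquad \dot e({\bf x})=({\bf a}\cdot{\bf x})\,u+e({\boldsymbol\Omega}\times{\bf x}).
\end{equation}
In terms of them,
\begin{equation}\label{ydot}
\dot y_N=(c\kappa+{\bf a}\cdot{\bf x}_N)\,u+e({\bf v}_N),\qquad {\bf v}_N\equiv{\bf V}+{\boldsymbol\Omega}\times{\bf x}_N .
\end{equation}

{\bf Two energy functions.} Consider
\begin{equation}\label{L}
L({\bf V},{\boldsymbol\Omega})=-\sum_N m_Nc\sqrt{c^2-{\bf v}_N^2}
\end{equation}
on the convex domain $D\subset{\mathbb R}^6$ where all $|{\bf v}_N|<c$. With $\gamma_N=(1-{\bf v}_N^2/c^2)^{-1/2}$, its derivatives are
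\begin{equation}\label{mom}
{\boldsymbol\Pi}=\frac{\partial L}{\partial{\bf V}}=\sum_N m_N\gamma_N{\bf v}_N,\qquad
{\bf M}=\frac{\partial L}{\partial{\boldsymbol\Omega}}=\sum_N m_N\gamma_N\,{\bf x}_N\times{\bf v}_N .
\end{equation}
These relations can be inverted globally. The linear map $({\bf V},{\boldsymbol\Omega})\mapsto({\bf v}_1,\ldots,{\bf v}_n)$ is injective, so $D$ is bounded and the Hessian of $L$ is positive definite. For any given $({\boldsymbol\Pi},{\bf M})$, the strictly concave function ${\boldsymbol\Pi}\cdot{\bf V}+{\bf M}\cdot{\boldsymbol\Omega}-L$ therefore has a unique maximum on the closure of $D$. The maximum is not on the boundary: when we move from a boundary point towards the origin, the square roots with $|{\bf v}_N|=c$ grow with infinite slope, while the other terms have finite slopes. Hence (\ref{mom}) is a bijection $D\to{\mathbb R}^6$, and by the inverse function theorem it is an analytic diffeomorphism. The same argument applies to the map ${\boldsymbol\Omega}\mapsto{\bf M}$ on the slice ${\bf V}=0$.

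We thus obtain two even analytic functions, defined for all ${\bf M}\in{\mathbb R}^3$:
\begin{equation}\label{H}
H_*({\bf M})=\max_{{\bf V},{\boldsymbol\Omega}}\,[{\bf M}\cdot{\boldsymbol\Omega}-L({\bf V},{\boldsymbol\Omega})],\qquad
H({\bf M})=\max_{{\boldsymbol\Omega}}\,[{\bf M}\cdot{\boldsymbol\Omega}-L(0,{\boldsymbol\Omega})].
\end{equation}
The first corresponds to ${\boldsymbol\Pi}=0$, and the second to ${\bf V}=0$. In each case the gradient of the function is the maximizing ${\boldsymbol\Omega}$, and its value is $\sum_N m_Nc^2\gamma_N\ge mc^2$.

\section{Integration of the postulated equations, and absence of an invariant Hamiltonian formulation.}

The equations postulated in \cite{Der} consist of conditions II and III together with
\begin{equation}\label{Der}
\left(\delta^\mu{}_\nu-\frac{{\mathbb P}^\mu{\mathbb P}_\nu}{{\mathbb P}^2}\right)\left(\dot p_N^\nu-F_N^\nu\right)=0,\qquad
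({\mathbb P},\dot{\mathbb P})=0,\qquad
{\mathbb P}=\sum_N p_N,\qquad p_N\equiv\frac{m_Nc\,\dot y_N}{\sqrt{-\dot y_N^2}} .
\end{equation}
Here $F_N$ is the reaction of the rigidity constraints, that is, a combination of their gradients with Lagrange multipliers. We use the following result of \cite{Der}. The vector ${\mathbb P}$ is conserved, and in its rest frame, with $y_N^0=ct$ and $\tau=t$, the system is equivalent to $\dot{\bf p}_N={\bf F}_N$, the three-dimensional rigidity constraints, and $\sum_N{\bf p}_N=0$.

{\bf Closed equations for six degrees of freedom.} In this frame $\Lambda=\mbox{diag}(1,R)$, ${\bf y}_N={\bf z}+R{\bf x}_N$ and $\kappa=1$. There are $3n-6$ independent constraints. Their gradients span exactly the systems of forces that do no work on rigid displacements, which are those with zero resultant and zero moment. Eliminating the multipliers therefore leaves precisely the conservation of $\sum_N{\bf p}_N=R{\boldsymbol\Pi}$ and of $\sum_N{\bf y}_N\times{\bf p}_N$. Since ${\boldsymbol\Pi}=0$, the latter vector equals $R{\bf M}$. Solving ${\boldsymbol\Pi}=0$ for ${\bf V}$, we find that (\ref{Der}) is equivalent to
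\begin{equation}\label{red}
\dot{\bf M}={\bf M}\times{\boldsymbol\Omega},\qquad \dot R\,{\bf x}=R({\boldsymbol\Omega}\times{\bf x}),\qquad \dot{\bf z}=R{\bf V},\qquad
{\boldsymbol\Omega}=\nabla H_*({\bf M}),\qquad {\bf V}=-{\boldsymbol\Omega}\times{\bf X},
\end{equation}
where
\begin{equation}\label{X}
{\bf X}({\bf M})=\frac{\sum_N m_N\gamma_N{\bf x}_N}{\sum_N m_N\gamma_N}
\end{equation}
is the center of the particles' energies. These are the closed equations asked for in \cite{Der}.

The quantities $s=|{\bf M}|$ and $H_*$ are conserved. Thus ${\bf M}$ stays on a sphere, and the solutions exist for all $t$. They are found by quadratures, as for the Euler top \cite{LL}. If ${\bf M}$ is not an equilibrium, it runs along a level curve of $H_*$ on the sphere, with $dt=|d{\bf M}|/|{\bf M}\times{\boldsymbol\Omega}|$. Direct the third laboratory axis along $R{\bf M}$, and let $\varphi,\vartheta,\psi$ be the Euler angles of $R$. Then
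\begin{equation}\label{quad}
{\bf M}=s(\sin\vartheta\sin\psi,\ \sin\vartheta\cos\psi,\ \cos\vartheta),\qquad
\dot\varphi=s\,\frac{M_1\Omega_1+M_2\Omega_2}{M_1^2+M_2^2}.
\end{equation}
The second relation follows from $\Omega_1\sin\psi+\Omega_2\cos\psi=\dot\varphi\sin\vartheta$. Near $\sin\vartheta=0$ one relabels the body axes. A last integration gives ${\bf z}(t)$.

{\bf Space of motions.} In an arbitrary frame, a state is a point $(z,\Lambda,{\bf M})$ of the thirteen-dimensional manifold ${\cal C}\times{\mathbb R}^3$. It evolves by (\ref{vel}) and $\dot{\bf M}={\bf M}\times{\boldsymbol\Omega}$, with $\kappa=1$, ${\bf a}=0$, and ${\bf V},{\boldsymbol\Omega}$ from (\ref{red}). The Poincar\'e group acts on $(z,\Lambda)$ and commutes with this flow. Since ${\bf V}=\sum_N m_N{\bf v}_N/m$, we have $|{\bf V}|<c$. So $\dot z$ is timelike, and $\dot z^0\ge c(u^0-|{\bf u}|)>0$. Each integral curve therefore meets the hypersurface $z^0=0$ exactly once, and transversally. The set ${\cal M}_*$ of these curves is a twelve-dimensional manifold, the space of motions of (\ref{Der}) in the sense of Souriau \cite{Sou}.

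{\bf Drift of a body with zero momentum.} Return to the rest frame of ${\mathbb P}$, and let $s>0$. By (\ref{red}), the velocity of ${\bf z}$ along the fixed direction $R{\bf M}/s$ is
\begin{equation}\label{w}
w=\frac{{\bf V}\cdot{\bf M}}{s}=-\frac{{\bf X}\cdot\dot{\bf M}}{s}.
\end{equation}
When ${\bf M}$ goes around a closed curve $\Gamma$, the body is therefore displaced along its spin by
\begin{equation}\label{Delta}
\Delta(\Gamma)=-\frac1s\oint_\Gamma{\bf X}\cdot d{\bf M}.
\end{equation}
This formula is exact. To see that it does not vanish, suppose that
\begin{equation}\label{gen1}
I_1<I_2<I_3,\qquad Q\equiv\sum_N m_Nx_N^1x_N^2x_N^3\ne0,
\end{equation}
and consider slow rotations. Write ${\bf M}=s{\bf n}$, $H_*=mc^2+s^2h_s({\bf n})$ and ${\bf X}=s^2{\bf X}_s({\bf n})$. For small $s$ we have ${\boldsymbol\Omega}=sI^{-1}{\bf n}+O(s^3)$, ${\bf X}=O(s^2)$ and ${\bf V}=O(s^3)$. Hence $h_s$ and ${\bf X}_s$ are smooth in $(s,{\bf n})$ up to $s=0$, where
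\begin{equation}\label{h0}
h_0=\frac12\,{\bf n}\cdot I^{-1}{\bf n},\qquad
{\bf X}_0=\frac1{2mc^2}\sum_N m_N\,|I^{-1}{\bf n}\times{\bf x}_N|^2\,{\bf x}_N .
\end{equation}
In the time $t'=st$, the unit vector ${\bf n}$ obeys $d{\bf n}/dt'={\bf n}\times\nabla h_s$. This is a small perturbation of Euler's equation.

Let $\Gamma_s$ be closed invariant curves of this flow that converge, as piecewise $C^1$ curves, to a curve $\Gamma_0$. Assume that each of the reflections $n_2\to-n_2$ and $n_3\to-n_3$ maps $\Gamma_0$ to itself with reversed orientation. Then $\oint_{\Gamma_0}n_in_j\,dn_k$ vanishes unless both 2 and 3 occur an odd number of times among $i,j,k$. So $(i,j,k)$ must be a permutation of $(1,2,3)$. The relevant term in $X_0^1$ is $-Qn_2n_3/(mc^2I_2I_3)$, and cyclically for the other components. Therefore
\begin{equation}\label{Das}
\Delta(s\Gamma_s)=\frac{Q\,s^2}{mc^2I_1I_2I_3}\,\bigl[G+o(1)\bigr],\qquad
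G=\oint_{\Gamma_0}\bigl(I_1n_2n_3\,dn_1+I_2n_1n_3\,dn_2+I_3n_1n_2\,dn_3\bigr),
\end{equation}
as $s\to0$. We need two cases.

\noindent A. Let $\Gamma_0$ be a periodic orbit of small diameter $\delta$ around $(1,0,0)$. It is a regular level curve of $h_0$, so it persists for small $s$. On it $n_1=1+O(\delta^2)$, whence $G=(I_3-I_2)\oint n_2\,dn_3+O(\delta^4)$. The integral is, up to sign, the enclosed area, which is of order $\delta^2$. So $G\ne0$ for small $\delta$. The body advances by the same nonzero distance in each period. {\it Thus, for every body obeying (\ref{gen1}), the equations (\ref{Der}) have solutions with zero total three-momentum in which the body moves off to infinity.}

\noindent B. Let $\Gamma_0$ be the loop formed by the two separatrices that join the saddles $(0,\pm1,0)$ in the hemisphere $n_1>0$:
\begin{equation}\label{sep}
{\bf n}_\pm(\xi)=(A\sin\xi,\ \cos\xi,\ \pm B\sin\xi),\quad 0\le\xi\le\pi,\qquad
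A=\sqrt{\frac{I_2^{-1}-I_3^{-1}}{I_1^{-1}-I_3^{-1}}},\quad B=\sqrt{1-A^2}.
\end{equation}
Since $dn_2/dt'=(I_1^{-1}-I_3^{-1})n_1n_3$, the flow decreases $\xi$ on ${\bf n}_+$ and increases it on ${\bf n}_-$. On ${\bf n}_+$, the integrals from $0$ to $\pi$ of $n_2n_3dn_1$, $n_1n_3dn_2$ and $n_1n_2dn_3$ are $\frac23AB$, $-\frac43AB$ and $\frac23AB$. On ${\bf n}_-$ they change sign. Hence
\begin{equation}\label{G}
G=-\frac43AB\,(I_1+I_3-2I_2).
\end{equation}
This loop also persists. The saddles are nondegenerate, so for small $s$ they continue to a pair of saddles of $h_s$. Because $h_s$ is even, these are antipodal and lie on the same level. Their unstable branches depend continuously on $s$ over finite time intervals. So each of the two branches considered enters a small neighborhood of the opposite saddle, close to a stable branch. By the Morse lemma with a parameter, the critical level in that neighborhood consists only of the local stable and unstable curves. The incoming branch lies on this level, so it coincides with the stable branch. The Morse coordinates depend smoothly on $s$ and straighten the ends of the arcs, which gives the piecewise $C^1$ convergence $\Gamma_s\to\Gamma_0$.

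We call the body {\it generic} if it obeys (\ref{gen1}) and $I_1+I_3\ne2I_2$. By (\ref{Das}) and (\ref{G}), for a generic body and every sufficiently small $s>0$, the sphere $|{\bf M}|=s$ contains a heteroclinic loop $\Gamma$ with $\Delta(\Gamma)\ne0$.

An example is given by four equal masses $m_0$ at the points $l(3,2,1)$, $l(3,-2,-1)$, $l(-3,2,-1)$ and $l(-3,-2,1)$. Here $I=4m_0l^2\,\mbox{diag}(5,10,13)$ and $Q=24m_0l^3$. In general, let $g$ be the second-moment matrix in (\ref{axes}), written in arbitrary axes. Genericity is equivalent to
\begin{equation}
\det\left(g-\tfrac13\,\mbox{tr}\,g\right)\,\sum_N m_N\det({\bf x}_N,\,g{\bf x}_N,\,g^2{\bf x}_N)\ne0,
\end{equation}
since in principal axes the sum is $Q$ times the Vandermonde determinant of $g_1,g_2,g_3$. The left-hand side is a rational function of the masses and positions. It is not identically zero, as the example shows (any further particles can be put at the origin). So generic bodies form an open dense set for every $n\ge4$.

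The drift suggests that ${\mathbb P}$ cannot be the Noether momentum. One might still hope for a variational principle with some other momentum. The following result excludes this.

\medskip
\noindent{\bf Theorem 1.} {\it For a generic body, the space of motions ${\cal M}_*$ of the equations (\ref{Der}) carries no smooth Poincar\'e-invariant symplectic form. The same is true of its open subset $0<|{\bf M}|<s_0$, for any $s_0>0$.}

\noindent{\bf Proof.} Suppose that such a form exists on the subset. The Poincar\'e algebra coincides with its commutator algebra and has no nontrivial central extensions. Hence any symplectic action of the group has an equivariant momentum map \cite{Sou,GS}. Denote its components by ${\cal P}^\mu$ and ${\cal J}^{\mu\nu}$, and regard them as functions of the state, constant on each motion. The state $(z,\Lambda,{\bf M})$ is the image of $(0,1,{\bf M})$ under the group element $(z,\Lambda)$. Equivariance then gives
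\begin{equation}
{\cal P}=\Lambda\,\pi({\bf M}),\qquad
{\cal J}^{\mu\nu}=z^\mu{\cal P}^\nu-z^\nu{\cal P}^\mu+\left(\Lambda\,\Sigma({\bf M})\,\Lambda^T\right)^{\mu\nu},
\end{equation}
with smooth functions $\pi^\mu$ and $\Sigma^{\mu\nu}$. On the motions (\ref{red}), the conserved quantities are therefore
\begin{equation}\label{cons}
\pi^0,\qquad R{\boldsymbol\pi},\qquad \pi^0{\bf z}-ct\,R{\boldsymbol\pi}+R{\bf k},\qquad\mbox{where}\quad k^i=\Sigma^{i0}.
\end{equation}
The vector $R{\bf M}$ is conserved as well. It follows that $\pi^0$, $|{\boldsymbol\pi}|$ and $b={\boldsymbol\pi}\cdot{\bf M}/s$ are integrals of the equation for ${\bf M}$. By continuity, they are constant on the whole heteroclinic loop $\Gamma$, which we choose with $s<s_0$ and $\Delta(\Gamma)\neq0$. Projecting the last quantity in (\ref{cons}) onto $R{\bf M}/s$ and differentiating, we get
\begin{equation}\label{coh}
\pi^0w-c\,b+\frac{d}{dt}\,\frac{{\bf k}\cdot{\bf M}}{s}=0 .
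\end{equation}

At a saddle $\dot{\bf M}=0$, so $w=0$ by (\ref{w}), and (\ref{coh}) gives $b=0$. There ${\boldsymbol\Omega}$ is parallel to ${\bf M}$, and is nonzero because ${\boldsymbol\Omega}\cdot{\bf M}=\sum_N m_N\gamma_N{\bf v}_N^2>0$. Conservation of $R{\boldsymbol\pi}$ requires ${\boldsymbol\Omega}\times{\boldsymbol\pi}=0$. Together with $b=0$, this gives ${\boldsymbol\pi}=0$ at the saddle, and hence everywhere on $\Gamma$. Now integrate (\ref{coh}) along the two arcs of $\Gamma$. The total derivatives cancel, leaving $\pi^0\Delta(\Gamma)=0$. So $\pi^0=0$ on $\Gamma$ too.

We conclude that ${\cal P}^\mu$ vanishes on all motions whose ${\bf M}$ runs along an open arc of $\Gamma$. These motions form a submanifold of codimension two in ${\cal M}_*$. At any of its points, the three differentials $d{\cal P}^1,d{\cal P}^2,d{\cal P}^3$ annihilate a subspace of codimension two, and so are linearly dependent. The symplectic form is nondegenerate, so the generator of some nonzero spatial translation vanishes at this point of ${\cal M}_*$. This means that the translation is tangent to the corresponding integral curve in ${\cal C}\times{\mathbb R}^3$. That is impossible, since $\dot z$ is timelike. $\square$
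\medskip

In particular, no invariant action has ${\cal M}_*$ as its reduced phase space, whatever auxiliary variables it contains. Besides, the derivation of (\ref{red}) used only II, III, the identification ${\mathbb P}=\sum_Np_N$, and the conservation of $\sum_N{\bf y}_N\times{\bf p}_N$ in the comoving frame. So a six-degree-of-freedom theory of a generic body that allows all initial data and obeys IV must give up one of these two free-particle expressions. We will give up the first.

\section{Deduction of the covariant action and equations of motion.}

We look for an action on curves in ${\cal C}$. After allowing for reparametrizations, a general Lagrangian on ${\cal C}$ describes nine degrees of freedom. To have six, the orientation $u$ of the hyperplane must be tied to the momentum. This will happen if the Lagrangian depends on $\dot z$ only through $(u,\dot z)$, since the momentum conjugate to $z$ is then proportional to $u$.

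Introduce the projectors $K^\mu{}_\nu=-u^\mu u_\nu$ and $N^\mu{}_\nu=\delta^\mu{}_\nu+u^\mu u_\nu$. Unlike the projector in (\ref{Der}), they depend only on the positions. For each particle, we combine the normal part of the velocity of the center with the tangential part of the relative velocity, and take
\begin{equation}\label{S}
S=-\sum_N m_Nc\int d\tau\,\sqrt{-W_N^2},\qquad
W_N^\mu=K^\mu{}_\nu\,\dot z^\nu+N^\mu{}_\nu\,(\dot y_N^\nu-\dot z^\nu).
\end{equation}
It is defined on curves in ${\cal C}$ for which all $W_N$ are timelike and future-directed. By (\ref{inv}), it is a functional of the particles' worldlines alone, and all the constraints imposed on them are holonomic. It is manifestly invariant under the Poincar\'e group and under reparametrizations.

From (\ref{vel}) and (\ref{ydot}) we have $W_N=c\kappa\,u+e({\boldsymbol\Omega}\times{\bf x}_N)$, so that
\begin{equation}\label{S2}
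S=\int d\tau\;\kappa\,L(0,{\boldsymbol\Omega}/\kappa),\qquad\kappa>0 .
\end{equation}
From now on, ${\bf M}$ denotes $\partial L/\partial{\boldsymbol\Omega}$ evaluated at $(0,{\boldsymbol\Omega}/\kappa)$. Equivalently, ${\boldsymbol\Omega}=\kappa\nabla H({\bf M})$. The derivatives of the Lagrangian (\ref{S2}) with respect to ${\boldsymbol\Omega}$ and $\kappa$ are ${\bf M}$ and $-H({\bf M})$.

A general variation in ${\cal C}$ consists of a translation $\zeta^\mu(\tau)$, a boost ${\boldsymbol\beta}(\tau)$ and a rotation ${\boldsymbol\theta}(\tau)$:
\begin{equation}\label{var}
\delta z=\zeta,\qquad\delta u=e({\boldsymbol\beta}),\qquad\delta e({\bf x})=({\boldsymbol\beta}\cdot{\bf x})\,u+e({\boldsymbol\theta}\times{\bf x}).
\end{equation}
Varying the relations $c\kappa=-(u,\dot z)$ and ${\bf x}'\cdot({\boldsymbol\Omega}\times{\bf x})=(e({\bf x}'),\dot e({\bf x}))$, where ${\bf x},{\bf x}'$ are arbitrary constant vectors, we obtain
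\begin{equation}
c\,\delta\kappa=-{\boldsymbol\beta}\cdot{\bf V}-(u,\dot\zeta),\qquad
\delta{\boldsymbol\Omega}=\dot{\boldsymbol\theta}+{\boldsymbol\Omega}\times{\boldsymbol\theta}+{\boldsymbol\beta}\times{\bf a}.
\end{equation}
Put $P^\mu=Hu^\mu/c$. After integration by parts,
\begin{equation}\label{dS}
\delta S=\int d\tau\left[-(\dot P,\zeta)+{\boldsymbol\beta}\cdot\left(\frac Hc{\bf V}+{\bf a}\times{\bf M}\right)+{\boldsymbol\theta}\cdot\left({\bf M}\times{\boldsymbol\Omega}-\dot{\bf M}\right)\right].
\end{equation}
The variation in $\zeta$ gives $\dot P=0$. As $u$ is a unit vector and $H>0$, this means $\dot H=0$ and ${\bf a}=0$. The variation in ${\boldsymbol\beta}$ then gives ${\bf V}=0$. The complete set of equations is therefore
\begin{equation}\label{eom}
\dot u=0,\qquad\dot z=c\kappa\,u,\qquad\dot e({\bf x})=e({\boldsymbol\Omega}\times{\bf x}),\qquad
\dot{\bf M}={\bf M}\times{\boldsymbol\Omega},\qquad{\boldsymbol\Omega}=\kappa\nabla H({\bf M}).
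\end{equation}
The remaining condition $\dot H=0$ follows from the last two. The function $\kappa(\tau)>0$ is arbitrary, as reparametrization invariance requires. With $\kappa=1$, the parameter is the time $t$ of the comoving observer.

Comparing (\ref{eom}) with (\ref{ydot}), we see that $W_N=\dot y_N$ on every solution. So on solutions the action reduces to the usual sum over the particles' proper times.

\section{Self-consistency checks and coupling to an external field.}

{\bf Existence of solutions and the speed of light.} Equations (\ref{eom}) with $\kappa=1$ are in normal form on ${\cal C}\times{\mathbb R}^3$, and the initial values of $(z,\Lambda,{\bf M})$ are unrestricted. Since $|{\bf M}|$ is conserved, the solutions exist for all times. In the comoving frame they read
\begin{equation}\label{sol}
{\bf y}_N(t)={\bf z}(0)+R(t)\,{\bf x}_N ,
\end{equation}
where $R(t)$ is given by the quadratures of Sect.~III, with $H$ in place of $H_*$. The point $(0,\nabla H({\bf M}))$ stays in a compact subset of $D$. Hence, on each solution, the speeds of all particles are bounded by a constant smaller than $c$.

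{\bf Rigidity conditions.} Condition III holds on ${\cal C}$ by construction. Since $P$ is proportional to $u$, we have $(P,y_N-y_K)=0$. On solutions,
\begin{equation}\label{P}
P^\mu=\frac uc^{\mu}\sum_N m_Nc^2\gamma_N=K^\mu{}_\nu\sum_N p_N^\nu .
\end{equation}
This is a conserved timelike function of positions and velocities, so condition II holds with ${\mathbb P}=P$. The momentum of the body is thus the component of the free-particle momentum normal to the body's hyperplane.

{\bf Symplectic structure and the number of degrees of freedom.} The Legendre transform (\ref{H}) brings (\ref{S2}) to the first-order form $\int d\tau\,({\bf M}\cdot{\boldsymbol\Omega}-\kappa H)=\int\Theta$, where
\begin{equation}\label{Theta}
\Theta=\frac{H({\bf M})}{c}\,(u,dz)+\frac12\,\epsilon_{ijk}M_k\,(e_j,de_i)
\end{equation}
is a Poincar\'e-invariant one-form on ${\cal C}\times{\mathbb R}^3$. A tangent vector lies in the kernel of $d\Theta$ exactly when it satisfies the Euler-Lagrange equations of $\int\Theta$. The variation in ${\bf M}$ gives ${\boldsymbol\Omega}=\kappa\nabla H$, and the other variations give (\ref{dS}) again. So the kernel is described by (\ref{eom}) with arbitrary real $\kappa$, and is one-dimensional at every point. As before, each integral curve crosses $z^0=0$ once and transversally. Therefore $d\Theta$ descends to an invariant symplectic form on the twelve-dimensional space of motions. The body has exactly six degrees of freedom.

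{\bf Ten integrals of motion.} Evaluating $\Theta$ on the generators of the Poincar\'e group, we obtain the Noether charges
\begin{equation}\label{J}
P^\mu=\frac Hc\,u^\mu,\qquad J^{\mu\nu}=z^\mu P^\nu-z^\nu P^\mu+S^{\mu\nu},\qquad S^{\mu\nu}=\epsilon_{ijk}\,e_i^\mu e_j^\nu M_k .
\end{equation}
Their conservation can be checked directly: by (\ref{eom}), $\dot z$ is parallel to $P$, while $u$ and $e({\bf M})$ are constant. Since $S^{\mu\nu}P_\nu=0$, the point $z$ is the center of mass in the sense of \cite{Dix}. It moves along a straight line in the direction of $P$, and there is no drift.

{\bf Non-relativistic limit.} The function $L+mc^2=\frac12\sum_N m_N{\bf v}_N^2+\frac1{8c^2}\sum_N m_N|{\bf v}_N|^4+\ldots$ is analytic in $c^{-2}$, and its Hessian is nondegenerate at $c^{-2}=0$. At that point both maxima in (\ref{H}) are attained at ${\bf V}=0$, ${\boldsymbol\Omega}=I^{-1}{\bf M}$. Hence
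\begin{equation}\label{exp}
H=mc^2+\frac12\,{\bf M}\cdot I^{-1}{\bf M}-\frac1{8c^2}\sum_N m_N|I^{-1}{\bf M}\times{\bf x}_N|^4+O(c^{-4}),\qquad H_*-H=O(c^{-4}),
\end{equation}
uniformly on bounded sets of ${\bf M}$, together with the derivatives. As $c\to\infty$, equations (\ref{eom}) become the Euler-Poisson equations with a uniformly moving center of mass. The rotational equations of the two theories agree even at order $c^{-2}$. At that order they differ only by the translation ${\bf V}$ in (\ref{red}), which is responsible for the drift.

{\bf Centrally symmetric bodies.} Suppose that ${\bf x}\to-{\bf x}$ permutes the particles and preserves their masses. Then $L(-{\bf V},{\boldsymbol\Omega})=L({\bf V},{\boldsymbol\Omega})$, so the unique maximum defining $H_*$ is at ${\bf V}=0$. Thus $H_*=H$, equations (\ref{red}) coincide with (\ref{eom}), and $P=\sum_Np_N$. For these bodies (\ref{S}) is a covariant action for the equations of \cite{Der} themselves.

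These checks prove the following.

\medskip
\noindent{\bf Theorem 2.} {\it For any positive masses and any non-coplanar shape, the action (\ref{S}) defines a theory satisfying conditions I--IV. It has six degrees of freedom and the ten integrals (\ref{J}). Its solutions exist for all times and are obtained by quadratures. For a centrally symmetric body they coincide with the solutions of (\ref{Der}).}
\medskip

{\bf Charged body in an electromagnetic field.} Give the particles charges $q_N$, and add to (\ref{S}) the usual interaction with a smooth external potential,
\begin{equation}\label{Sint}
S_{int}=\sum_N\frac{q_N}{c}\int d\tau\,A_\mu(y_N)\,\dot y_N^\mu .
\end{equation}
Its variation is $\int d\tau\sum_N(f_N,\delta y_N)$, where $f_{N\mu}=(q_N/c)F_{\mu\nu}(y_N)\dot y_N^\nu$ is the Lorentz force, and $\delta y_N=\zeta+\delta e({\bf x}_N)$. Write $f_N=\phi_Nu+e({\bf f}_N)$, and let ${\bf E}_N,{\bf B}_N$ be the fields at $y_N$ in the frame $\Lambda$. With $\kappa=1$, Eq.~(\ref{ydot}) gives
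\begin{equation}\label{f}
{\bf f}_N=\frac{q_N}{c}\left[(c+{\bf a}\cdot{\bf x}_N)\,{\bf E}_N+{\bf v}_N\times{\bf B}_N\right],\qquad
\phi_N=\frac{q_N}{c}\,{\bf E}_N\cdot{\bf v}_N .
\end{equation}
Adding this variation to (\ref{dS}), we obtain the exact equations
\begin{eqnarray}
&&\frac Hc\,{\bf a}=\sum_N{\bf f}_N,\qquad\frac Hc\,{\bf V}+{\bf a}\times{\bf M}=\sum_N\phi_N{\bf x}_N,\label{em1}\\
&&\dot{\bf M}={\bf M}\times{\boldsymbol\Omega}+\sum_N{\bf x}_N\times{\bf f}_N,\qquad{\boldsymbol\Omega}=\nabla H({\bf M}),\label{em2}
\end{eqnarray}
together with $\dot H=c\sum_N\phi_N$. This last equation is not independent. Summing the identities $(f_N,\dot y_N)=0$ gives
\begin{equation}
c\sum_N\phi_N+{\bf a}\cdot\sum_N\phi_N{\bf x}_N={\bf V}\cdot\sum_N{\bf f}_N+{\boldsymbol\Omega}\cdot\sum_N{\bf x}_N\times{\bf f}_N .
\end{equation}
By (\ref{em1}), the terms containing ${\bf a}\cdot\sum_N\phi_N{\bf x}_N$ and ${\bf V}\cdot\sum_N{\bf f}_N$ both equal $H{\bf a}\cdot{\bf V}/c$, and cancel. By (\ref{em2}), the last term is ${\boldsymbol\Omega}\cdot\dot{\bf M}=\dot H$.

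It remains to check that the interaction neither creates new degrees of freedom nor makes the particles superluminal. Define
\begin{equation}
\rho=\max_N|{\bf x}_N|,\qquad\sigma=\frac1c\max_N|{\boldsymbol\Omega}\times{\bf x}_N|<1,\qquad
\varepsilon=\frac\rho H\sum_N|q_N|\left(|{\bf E}_N|+|{\bf B}_N|\right).
\end{equation}
The quantities $\sigma$ and $\varepsilon$ are functions of the state $(z,\Lambda,{\bf M})$.

\medskip
\noindent{\bf Theorem 3.} {\it In the open region of states where $\varepsilon<(1-\sigma)/5$, the equations of $S+S_{int}$ with $\kappa=1$ form a smooth normal system on ${\cal C}\times{\mathbb R}^3$. So every such state determines a unique local solution, and the body has six degrees of freedom. In this region all the worldlines are timelike, and the body is rigid on the hyperplanes orthogonal to $P=Hu/c$.}

\noindent{\bf Proof.} For a given state, (\ref{em1}) with (\ref{f}) is a system of six linear equations for ${\bf a}$ and ${\bf V}$. Put $\mu=\max(\rho|{\bf a}|,|{\bf V}|)$. From (\ref{mom}) we have $|{\bf M}|\le\rho H/c$. The two equations in (\ref{em1}) then imply
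\begin{equation}\label{est}
\rho|{\bf a}|\le\varepsilon(c+\mu),\qquad|{\bf V}|\le\rho|{\bf a}|+\varepsilon(c+\mu)\le2\varepsilon(c+\mu).
\end{equation}
For the associated homogeneous system, the same estimates hold with $c+\mu$ replaced by $\mu$. They give $\mu\le2\varepsilon\mu$, so $\mu=0$. Hence ${\bf a}$ and ${\bf V}$ are uniquely determined smooth functions of the state, and (\ref{vel}), (\ref{em2}) form a normal system. Its integral curves depend on $13-1=12$ parameters.

Further, (\ref{est}) gives $c+\mu\le c/(1-2\varepsilon)$, and so
\begin{equation}
\rho|{\bf a}|+|{\bf V}|\le\frac{3\varepsilon c}{1-2\varepsilon}\le5\varepsilon c<(1-\sigma)c .
\end{equation}
Therefore $c+{\bf a}\cdot{\bf x}_N>|{\bf V}|+\sigma c\ge|{\bf v}_N|$. By (\ref{ydot}), each $\dot y_N$ is timelike and future-directed. The rigidity conditions hold identically on ${\cal C}$. $\square$
\medskip

Some limitations should be stated. As in any model with finitely many degrees of freedom, the constraints act instantaneously across the body, so the theory does not describe the propagation of signals inside it \cite{Laue}. Theorem 3 neglects self-fields, and makes no claim outside the stated range of field strengths. Theorem 1 leaves open the exceptional bodies that are neither generic nor centrally symmetric. Theorem 2 covers all bodies.

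In summary, the equations of \cite{Der} reduce to the integrable system (\ref{red}), which for a generic body violates the center-of-mass theorem and has no Poincar\'e-invariant symplectic structure. The action (\ref{S}) removes both defects, while keeping the same rigidity conditions and the same six degrees of freedom, and it determines the motion of the body in an external electromagnetic field.

\end{document}
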